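\documentclass{elsart}
\usepackage[centertags]{amsmath}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\abs}[1]{\vert#1\vert}
\def\norm#1{\left\Vert#1\right\Vert}
\def\R{{\mathbb R}}
\def\Ur{{\mathbb U}}
\def\Urm{{\mathbb U}_{\mathfrak m}}
\def\fm{{\mathfrak m}}
\def\fn{{\mathfrak n}}
\def\fc{{\mathfrak c}}
\def\Iso{{\mathrm{Iso}\,}}
\def\cof{\mathop{\mathrm{cf}}\nolimits}
\def\dom{\mathop{\mathrm{dom}}\nolimits}

\begin{document}
\begin{frontmatter}

\title{Non-existence of universal topological groups of uncountable weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Uspenskij (1986, 1990) found universal topological groups of countable weight, among them the isometry group of the Urysohn space. Mbombo and Pestov showed that its analogue $\Iso(\Urm)$ of uncountable weight $\fm$ is not universal, since its subgroups of density $<\fm$ with property $(OB)$ are functionally balanced. We prove that the subgroups of density $<\fm$ are exactly the metrizable SIN groups of such density. We then show that no other group can take the place of $\Iso(\Urm)$. In ZFC, there is no universal topological group of weight $\fm$ if $\fm^{\aleph_0}=\fm$, if $\fm\geq\beth_\omega$, or if $\fm\geq\aleph_2$ is not a singular fixed point of the aleph function. In particular, under GCH there is no universal group of any uncountable weight.
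\end{abstract}

\end{frontmatter}

\section{Introduction}

A topological group of infinite weight $\fm$ is {\em universal} if every topological group of weight $\leq\fm$ is isomorphic with one of its topological subgroups. (All groups here are Hausdorff.) For $\fm=\aleph_0$, Uspenskij gave two examples: the homeomorphism group of the Hilbert cube \cite{usp1} and the isometry group of the Urysohn space \cite{usp2}. The question of existence for uncountable $\fm$ is recorded as open in \cite{MP,iliadis}, and we know of no uncountable cardinal for which it has been answered.

If $\fm$ is uncountable and
\begin{equation}\label{eq:mn}
\sup\{\fm^{\fn}\colon \fn<\fm\}=\fm,
\end{equation}
the obvious candidate is the isometry group of Kat\v etov's space $\Urm$ \cite{kat}, with the topology of simple convergence. Mbombo and Pestov \cite{MP} ruled it out. Their main theorem says that a subgroup of $\Iso(\Urm)$ of density $<\fm$ is functionally balanced, provided it has property $(OB)$, that is, all its continuous isometric actions have bounded orbits. Doucha \cite{doucha} gave a more direct proof of non-universality and treated a number of discrete structures. According to a recent preprint of Peng, Xie and Yang \cite{PXY}, every functionally balanced group is SIN (has a basis of conjugation-invariant neighbourhoods of the identity), which strengthens the conclusion of \cite{MP}.

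We begin by turning this necessary condition into a characterization, with no boundedness assumption: a group of density $<\fm$ embeds into $\Iso(\Urm)$ if and only if it is metrizable and SIN. In particular, not every SIN group of weight $\leq\fm$ embeds, which answers a question from \cite{MP}.

The rest of the article shows that the failure is not peculiar to $\Urm$. Our main result, Theorem \ref{th:main}, states that {\em no group of weight $\fm$ is universal} if $\fm^{\aleph_0}=\fm$, if $\fm\geq\beth_\omega$, if $\fm\geq\aleph_2$ is regular, or if $\fm$ is singular and $\fm<\aleph_{\fm}$. The first case includes the continuum $\fc$ and all uncountable cardinals satisfying (\ref{eq:mn}). Under GCH the problem is thereby settled for every cardinal. In ZFC we fall short in two places: at $\aleph_1$ when $2^{\aleph_0}=2^{\aleph_1}$, and at singular fixed points of the aleph function below $\beth_\omega$, if there are any.

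The proof rests on the observation that a universal group carries a copy of every bipartite graph, placed so that each element of the group sees the copy through finitely many vertices, up to a small error. Two ideas from other subjects then apply. One is the club guessing invariant of Kojman and Shelah \cite{KS}, devised for linear orders. The other is the pigeonhole argument by which Johnson and Szankowski \cite{JS} excluded a complementably universal separable Banach space. For $\Delta$-systems, stationary sets and cardinal arithmetic we refer to \cite{jech}.

\section{Subgroups of small density in $\Iso(\Urm)$}

In this section only, $\fm$ is assumed to be uncountable and to satisfy (\ref{eq:mn}). We use the one-point extension property of $\Urm$ \cite{kat,MP}: if $S\subseteq\Urm$, $\abs S<\fm$, and
\[\abs{f(x)-f(y)}\leq d(x,y)\leq f(x)+f(y)\quad (x,y\in S),\]
then $f=d(w,-)$ on $S$ for some $w\in\Urm$.

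\begin{lemma}\label{l:dip}
Let $G$ be a subgroup of $\Iso(\Urm)$, let $Z\neq\emptyset$ lie on the sphere of radius $r$ around a point $o$, and let $S\supseteq Z\cup\{o\}$ be $G$-invariant with $\abs S<\fm$. There is a point $w$ with
\begin{equation}\label{eq:dip}
d(w,y)=\min\{d(y,o)+2,\ d(y,Z)+r+1\}\quad (y\in S).
\end{equation}
If $g\in G$ moves $o$ and $w$ by less than $\delta\leq 1/2$, then $d(gz,Z)<\delta$ for all $z\in Z$.
\end{lemma}

\begin{pf}
The right hand side of (\ref{eq:dip}) is $1$-Lipschitz and is at least $d(y,o)+1$, so $w$ exists. For $z\in Z$ we have $d(w,z)=r+1$, hence $d(w,gz)<r+1+\delta$. On the other hand, $d(gz,o)+2>r+2-\delta\geq r+1+\delta$. Thus at $y=gz$ the minimum is the second term.
\end{pf}

\begin{theorem}\label{th:small}
On every subgroup of $\Iso(\Urm)$ of density $<\fm$, simple convergence coincides with uniform convergence on $\Urm$. A topological group of density $<\fm$ embeds into $\Iso(\Urm)$ if and only if it is metrizable and SIN.
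\end{theorem}

\begin{pf}
Uniform convergence is given by the bi-invariant metric $\partial(g,h)=\sup_x\min\{1,d(gx,hx)\}$, whose closed balls are closed under simple convergence. Let $G$ be a subgroup with $\abs G<\fm$. Choose a non-empty set $A$, $\abs A<\fm$, such that for each $g\in G$ the supremum defining $\partial(g,e)$ can be taken over $A$. The extension property gives a point $o$ with $d(o,A)\geq 1$.

Well-order $A$. Recursively, let $z_a$ be the point given by Lemma \ref{l:dip} for $Z=\{a\}$, with $S$ containing all $z_b$, $b<a$. By (\ref{eq:dip}), $d(z_a,o)=2$, and the orbits $Gz_a$ are at mutual distances $\geq 1$. Apply the lemma once more, to $Z=\{z_a\colon a\in A\}$, to get a point $w$.

Suppose $g\in G$ moves $o$ and $w$ by less than $\delta\leq 1/2$. Then $gz_a$ is at distance $<\delta$ from some $z_b$, and necessarily $b=a$. The choice of $z_a$ now gives $d(ga,a)<\delta$ for all $a\in A$, so $\partial(g,e)\leq\delta$. The assumption on $g$ is open and the conclusion is closed, so the implication holds on the closure of $G$. This proves the first assertion and the necessity in the second. Sufficiency is Theorem 6.1 of \cite{MP}, by which all metrizable SIN groups of weight $\leq\fm$ embed into $\Iso(\Urm)$.
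\end{pf}

For instance, the separable compact abelian group $({\mathbb Z}/2{\mathbb Z})^{\omega_1}$, of weight $\aleph_1$, does not embed into $\Iso(\Urm)$.

\section{Bipartite graphs inside a universal group}

A {\em graph} will mean an infinite bipartite graph $X$ with sides $P,Q$ and adjacency relation $\sim$. A real function $u$ on one of the sides is {\em definable in $X$} if for every $\eta>0$ there is a finite set $s\subseteq P\cup Q$, an {\em $\eta$-support} of $u$, such that $\abs{u(x)-u(x')}\leq\eta$ whenever $x,x'\notin s$ have the same neighbours in $s$.

{\em Intervals} $I\subseteq\R$ are compact and have length $\abs I>0$. We write $r>I$ for $r>\max I$, and $r<I$ for $r<\min I$. The notation $I'\Subset I$ means that $I'$ lies in the interior of $I$. A function $u$ {\em $I$-cuts $B$ out of $A$} if $B\subseteq A$, $u>I$ on $B$, and $u<I$ on $A\setminus B$. Taking an $\abs I$-support, one obtains the following.

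\begin{lemma}\label{l:cut}
A set cut out of $A$ by a definable function agrees on $A$, up to a finite set, with a Boolean combination of finitely many neighbourhoods of vertices.
\end{lemma}

Suppose $H$ is a universal group of weight $\fm$. Fix a dense set $D\subseteq H$ with $\abs D\leq\fm$, and a family $\mathcal R$ of at most $\fm$ continuous left-invariant pseudometrics whose open unit balls around $e$ form a basis at $e$. This notation is kept whenever a universal group is assumed to exist.

\begin{lemma}\label{l:code}
For every graph $X$ with at most $\fm$ vertices there are $\rho\in\mathcal R$, an interval $I$ with rational endpoints, and maps $a\colon P\to H$, $b\colon Q\to H$ such that
\begin{itemize}
\item[(a)] $\rho(a(p),b(q))>I$ if $p\sim q$, and $\rho(a(p),b(q))<I$ otherwise;
\item[(b)] for every $h\in H$, the functions $\rho(h,a(-))$ and $\rho(h,b(-))$ are definable in $X$.
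\end{itemize}
\end{lemma}

\begin{pf}
Let $W_0$ be the vector space over ${\mathbb F}_2$ with basis $\{x,x^\ast\colon x\in P\cup Q\}$. Define an alternating form on it by $\langle x,x^\ast\rangle=1$ and $\langle p,q\rangle=1$ for $p\sim q$, all other unordered pairs of basis vectors being orthogonal. This form is non-degenerate. Let $W$ be the orthogonal sum of $\aleph_0$ copies of $W_0$, and let $\Gamma$ be its symplectic group, with the topology of simple convergence on the discrete set $W$. Every finite subset of $W$ lies in a finite-dimensional orthogonal summand. So, by Witt's theorem, every form-preserving isomorphism between finite-dimensional subspaces extends to an element of $\Gamma$.

Call $K\subseteq W$ a clique if $\langle w,w'\rangle=1$ for all distinct $w,w'\in K$. Let $L$ be the real vector space with basis $(e_w)_{w\in W}$ and norm
\[\norm{\sum t_we_w}=\sup\left\{\sum_{w\in K}\abs{t_w}\colon K\mbox{ is a clique}\right\}.\]
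The group $\Gamma$ acts on $L$ continuously by isometries, and $L\rtimes\Gamma$ is a topological group of weight $\leq\fm$. We regard it as a subgroup of $H$.

Choose $\rho\in\mathcal R$ so that, with $N(g)=\rho(e,g)$, one has $N(v)\geq1$ for all $v\in L$ with $\norm v\geq 1$. Note that
\begin{equation}\label{eq:N}
\abs{N(g_1gg_2)-N(g)}\leq N(g_1)+N(g_2).
\end{equation}
Choose $n\geq2$ so that $\norm v\leq 1/n$ implies $N(v)<1/2$, and put $\varepsilon=1/(4n^2)$. There is a finite set $F\subseteq W$ with $N<\varepsilon$ on its pointwise stabilizer. Let $W'$ be the sum of the copies of $W_0$ not involved in $F$. For a linearly independent tuple $\bar w=(w_1,\ldots,w_n)$ in $W'$ set
\[\Phi(\bar w)=N\left(\tfrac1n(e_{w_1}+\cdots+e_{w_n})\right).\]
Two such tuples with the same Gram matrix are conjugate under the stabilizer of $F$. By (\ref{eq:N}), their values of $\Phi$ differ by at most $2\varepsilon$.

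Every alternating $n\times n$ matrix is the Gram matrix of such a tuple; fix one tuple for each matrix. For the zero matrix $\Phi<1/2$, and for the matrix of a clique $\Phi\geq1$. Pass from the former to the latter by changing one symmetric pair of entries at a time. At some step the value rises from $r_0$ to $r_1>r_0+1/n^2=r_0+4\varepsilon$. After renumbering, the entry changed at this step is $(1,2)$.

Realize the matrix preceding this step by independent vectors $c_1,\ldots,c_n$ in one copy of $W_0$ in $W'$, and identify the vertices of $X$ with their basis vectors in another such copy. Put
\[a(p)=-\tfrac1n e_{c_1+p},\qquad b(q)=\tfrac1n(e_{c_2+q}+e_{c_3}+\cdots+e_{c_n}).\]
Then $\rho(a(p),b(q))=\Phi(c_1+p,c_2+q,c_3,\ldots,c_n)$. This is at least $r_1-2\varepsilon$ if $p\sim q$, and at most $r_0+2\varepsilon$ otherwise, which gives (a).

Given $h\in H$ and $\eta>0$, choose a finite set $F'\supseteq\{c_1,\ldots,c_n\}$ such that $N(h^{-1}\gamma h)+N(\gamma)<\eta$ for all $\gamma\in\Gamma$ fixing $F'$ pointwise. Let $s$ consist of the vertices $x$ for which $x$ or $x^\ast$ occurs in the expansion of a vector of $F'$. If $p,p'\notin s$ have the same neighbours in $s$, then they lie outside the span of $F'$ and have the same products with its elements. So some $\gamma$ fixes $F'$ and sends $p$ to $p'$. Now
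\[h^{-1}a(p')=(h^{-1}\gamma h)\,(h^{-1}a(p))\,\gamma^{-1},\]
and (\ref{eq:N}) shows that $s$ is an $\eta$-support of $\rho(h,a(-))$. The same argument applies to $b$.
\end{pf}

Part (b) applies in particular to elements $h$ coming from another graph. Let $X$ and $X'$ have sides $P,Q$ and $P,Q'$, and let $E\subseteq P$. A {\em link from $X$ to $X'$ over $E$} is a function $k\colon P\times Q'\to\R$ such that
\begin{itemize}
\item each $k(-,y)$ is definable in $X$, and each $k(x,-)$ is definable in $X'$;
\item for some interval $I$, each $k(-,y)$ $I$-cuts out of $E$ the set of $X'$-neighbours of $y$ in $E$.
\end{itemize}
Give each graph a {\em label} $(\rho,I,f)$, where $\rho,I,a,b$ come from Lemma \ref{l:code} and $f\colon P\to D$ satisfies $\rho(f(p),a(p))<\abs I/6$ for all $p$.

\begin{lemma}\label{l:link}
If $X,X'$ have labels $(\rho,I,f)$, $(\rho,I,f')$ and $f=f'$ on $E$, then there is a link from $X$ to $X'$ over $E$.
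\end{lemma}

\begin{pf}
Take $k(x,y)=\rho(a(x),b'(y))$ and the middle third of $I$.
\end{pf}

This already disposes of the weight $\fc$.

\begin{corollary}\label{c:c}
If $\fm\leq\fc<2^{\fm}$, there is no universal group of weight $\fm$.
\end{corollary}

\begin{pf}
Fix an independent family of $\fm$ subsets of $P=\omega$. Each subfamily $Q$ defines a graph by membership. There are $2^{\fm}$ subfamilies and at most $\fc$ labels, so two distinct subfamilies $Q,Q'$ get the same label. Say $B\in Q'\setminus Q$. By Lemmas \ref{l:link} and \ref{l:cut}, $B$ is a Boolean combination of members of $Q$ up to a finite set, contrary to independence.
\end{pf}

\section{Guessing clubs}

Here we adapt the method of Kojman and Shelah \cite{KS}, including their use of covering families for singular cardinals. A {\em club} is a closed unbounded set.

\begin{theorem}[Shelah \cite{shelah}, Chapter III]\label{th:guess}
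Let $\nu,\lambda$ be infinite regular cardinals with $\nu^+<\lambda$. There are clubs $C_\delta\subseteq\delta$ of order type $\nu$, for $\delta<\lambda$ of cofinality $\nu$, such that every club in $\lambda$ contains some $C_\delta$.
\end{theorem}

\begin{theorem}\label{th:club}
Let $\nu,\lambda$ be infinite regular cardinals with $\nu^+<\lambda\leq\fm<2^\nu$. Suppose there is a family $\mathcal P$ of at most $\fm$ subsets of $\fm$, each of size $\leq\lambda$, such that every subset of $\fm$ of size $\lambda$ is covered by fewer than $\lambda$ members of $\mathcal P$. Then there is no universal group of weight $\fm$.
\end{theorem}

\begin{pf}
Suppose $H$ is one. We may take $\mathcal P$ to consist of non-empty subsets of $D$ and to be closed under finite unions. Enumerate each $Z\in\mathcal P$ in type $\lambda$, allowing repetitions, and let $Z_\gamma$ be the set of its first $\gamma$ terms.

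Let $C_\delta(i)$, $i<\nu$, be the increasing enumeration of $C_\delta$. For $A\subseteq\nu$ define a graph with $P=\{p_\alpha,p'_\alpha\colon\alpha<\lambda\}$ and $Q=\{q_\delta\colon\delta<\lambda,\ \cof\delta=\nu\}$. The vertices $p'_\alpha$ are isolated, and
\[p_\alpha\sim q_\delta\iff C_\delta(i)\leq\alpha<C_\delta(i+1)\mbox{ for some }i\in A.\]
Take $\rho,I,a,b$ from Lemma \ref{l:code}, put $\eta=\abs I/13$, and choose $D$-valued maps $\bar a,\bar b$ within $\rho$-distance $\eta$ of $a,b$. Cover their ranges by a family $\mathcal Q\subseteq\mathcal P$ of size $<\lambda$, closed under finite unions. Some $Z\in\mathcal Q$ contains both $\bar a(p_\alpha)$ and $\bar a(p'_\alpha)$ for $\lambda$ values of $\alpha$. There is a club of ordinals $\gamma<\lambda$ with the following properties.
\begin{itemize}
\item[(i)] For $Y\in\mathcal Q$ and $h\in Y_\gamma$, the functions $\rho(h,a(-))$ and $\rho(h,b(-))$ have $\eta$-supports all of whose vertices have indices $<\gamma$.
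\item[(ii)] For cofinally many $\alpha<\gamma$, both $\bar a(p_\alpha)$ and $\bar a(p'_\alpha)$ lie in $Z_\gamma$.
\item[(iii)] Let $Y\in\mathcal Q$, let $s\subseteq P$ be finite with indices $<\gamma$, and let $\delta\geq\gamma$ satisfy $\bar b(q_\delta)\in Y$. Then for cofinally many $\beta<\gamma$, the vertex $q_\beta$ has the same neighbours in $s$ as $q_\delta$, and $\bar b(q_\beta)\in Y_\gamma$.
\end{itemize}
To obtain (iii), consider the set of all $\delta$ such that $\bar b(q_\delta)\in Y$ and $q_\delta$ has prescribed neighbours in $s$. If it is bounded, require $\gamma$ to exceed its supremum; otherwise close $\gamma$ under the choice of further elements and of their positions in $Y$.

Take $\delta$ with $C_\delta$ inside this club, put $z=\bar b(q_\delta)$, and take $Y\in\mathcal Q$ containing $z$. Let $i<\nu$, $\gamma=C_\delta(i)$ and $\gamma'=C_\delta(i+1)$. We claim that $i\in A$ if and only if there are $g,g'\in Z_{\gamma'}$ such that
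\begin{equation}\label{eq:split}
\sup_{h\in Y_\gamma}\abs{\rho(g,h)-\rho(g',h)}\leq3\eta\quad\mbox{and}\quad\abs{\rho(g,z)-\rho(g',z)}>9\eta.
\end{equation}

If $i\in A$, use (ii) to find $\alpha\in[\gamma,\gamma')$ with $g=\bar a(p_\alpha)$ and $g'=\bar a(p'_\alpha)$ in $Z_{\gamma'}$. Neither $p_\alpha$ nor $p'_\alpha$ has a neighbour of index $<\gamma$, so (i) gives the first inequality. The second holds because $q_\delta$ is adjacent to $p_\alpha$ and not to $p'_\alpha$.

If $i\notin A$, let $g,g'\in Z_{\gamma'}$ satisfy the first inequality. Take $\eta$-supports of $\rho(g,b(-))$ and $\rho(g',b(-))$ with indices $<\gamma'$. The vertex $q_\delta$ lies outside them and has no neighbours with index in $[\gamma,\gamma')$. By (iii), some $q_\beta$ with $\beta<\gamma$ lies outside the supports, has the same neighbours in them as $q_\delta$, and satisfies $h=\bar b(q_\beta)\in Y_\gamma$. Then $\abs{\rho(g,z)-\rho(g,h)}\leq3\eta$, and likewise for $g'$. So the second inequality fails.

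Thus $A$ is determined by the tuple $(\rho,I,Z,Y,\delta,z)$. There are at most $\fm$ such tuples and $2^\nu>\fm$ sets $A$, a contradiction.
\end{pf}

\section{The construction of the graphs $X(S)$}

Theorem \ref{th:club} says nothing under GCH. For the other cardinals we need large families of graphs with no links between them over a fixed set of vertices, or over any infinite part of it.

Fix infinite cardinals $\kappa_j$ and regular cardinals $\lambda_j$ with $\kappa_j<\lambda_j\leq2^{\kappa_j}$, where $j$ runs over an ordinal. We assume one of two things: either there is a single index $j=0$, or
\begin{equation}\label{eq:many}
\lambda_j=\kappa_j^+\quad\mbox{and}\quad\sum_{l<j}2^{\kappa_l}\leq\kappa_j\quad\mbox{for all }j.
\end{equation}
Let each of $P_j$, $Q_j$ be a disjoint union of $2^{\kappa_j}$ copies of $\lambda_j$, called {\em cells}. The position of a vertex in its cell is its {\em height}. The set $X_j=P_j\cup Q_j$ is the {\em $j$-th block}. Put $P=\bigcup_j P_j$ and $Q=\bigcup_j Q_j$. The subscript ${\leq}j$ denotes the union over indices $\leq j$; thus $\abs{X_{\leq j}}=2^{\kappa_j}$.

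Let $\Omega_j=\{\delta<\lambda_j\colon\cof\delta=\cof\kappa_j\}$. The edges will depend on a sequence $S=(S_j)$, where $S_j\subseteq\Omega_j$ and both $S_j$ and $\Omega_j\setminus S_j$ are stationary. Say that a subset of $\lambda_j$ {\em accumulates} at $\delta\in\Omega_j$ if it has at least $\kappa_j$ elements in every interval $(\beta,\delta)$, $\beta<\delta$.

A set $T\subseteq P$ is {\em admissible} if for every $j$ the set of heights of $T\cap P_j$ is non-stationary in $\lambda_j$. A set $T\subseteq Q$ is {\em admissible} if for every $j$ the set of heights of $T\cap Q_j$ accumulates at no point of $S_j$. In the latter case these sets of heights are bounded, as $S_j$ is stationary. On either side the admissible sets form an ideal containing the finite sets.

For each $j$ fix sets $B^j_i\subseteq\kappa_j$, $i<\lambda_j$, which are distinct modulo finite sets. Let $\Lambda_j$ consist of the following $\kappa_j$ functions $\lambda_j\to\{0,1\}$: the two constants, the indicator functions $\chi_\alpha$ of the sets $\{i\colon\alpha\in B^j_i\}$ for $\alpha<\kappa_j$, and the functions $1-\chi_\alpha$.

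A {\em scheme} for a cell of block $j$ is a quadruple $(T,R,\mathcal F,\varphi)$, in which
\begin{itemize}
\item $T\subseteq X_{\leq j}$ is an admissible set on the side opposite to the cell;
\item $R\subseteq X_{\leq j}$ lies on the side of the cell, and $\mathcal F$ is a set of partial functions from $R$ to $\{0,1\}$;
\item $T,R,\mathcal F$ have size $\leq\kappa_j$, and $\varphi\colon T\sqcup\mathcal F\to\Lambda_j$.
\end{itemize}
(The role of $R$ and $\mathcal F$ is borrowed from Hausdorff's construction of independent families.) There are $2^{\kappa_j}$ schemes on each side of block $j$. Assign a scheme to every cell so that all schemes are used. For the vertex $x$ of height $i$ in a cell with scheme $(T,R,\mathcal F,\varphi)$, define $d_x\colon T\to\{0,1\}$ by $d_x(t)=\varphi(t)(i)$.

Now we define the edges of $X(S)$. Let $x$ be as above and let $y$ be on the opposite side.
\begin{itemize}
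\item If $y$ is in the same block, then $x\sim y$ when $d_x(y)=1$ or $d_y(x)=1$.
\item If $y$ is in a higher block and $x\in\dom d_y$, then $x\sim y$ when $d_y(x)=1$.
\item If $y$ is in a higher block and $x\notin\dom d_y$, then $x\sim y$ when $d_y\vert_R\in\mathcal F$ and $\varphi(d_y\vert_R)(i)=1$.
\end{itemize}

Fix an index $J$. For a vertex $y$ on a given side above block $J$, the neighbours of $y$ in $X_{\leq J}$ depend only on the restriction of $d_y$ to $X_{\leq J}$. On each side, select one such $y$ for each restriction that occurs. The selected vertices and all vertices of $X_{\leq J}$ will be called {\em $J$-representatives}.

\begin{lemma}\label{l:real}
Let $T$ be an admissible set of at most $\kappa_J$ $J$-representatives on one side, and let $\psi\colon T\to\Lambda_J$. There are a cell $(x_i)_{i<\lambda_J}$ of block $J$ on the other side and a club $C\subseteq\lambda_J$ such that, for $i\in C$ and $t\in T$, one has $x_i\sim t$ if and only if $\psi(t)(i)=1$.
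\end{lemma}

\begin{pf}
Put $T_0=T\cap X_{\leq J}$. Choose $R\subseteq X_{\leq J}$ of size $\leq\kappa_J$ so that the functions $d_t\vert_R$, $t\in T\setminus T_0$, are distinct, and let $\mathcal F$ be the set of these functions. Let $\varphi=\psi$ on $T_0$, and $\varphi(d_t\vert_R)=\psi(t)$ for $t\in T\setminus T_0$. Take a cell with scheme $(T_0,R,\mathcal F,\varphi)$. The conclusion holds for every $x_i$ outside $\bigcup_{t\in T}\dom d_t$. The excluded heights form a union of at most $\kappa_J$ non-stationary sets.
\end{pf}

\begin{lemma}\label{l:poor}
Let $Y$ be a subset of a cell in $Q_J$ whose heights have order type $\kappa_J$ and supremum in $S_J$. Then some subset of $Y$ is not cut out by any definable function.
\end{lemma}

\begin{pf}
Work modulo sets of size $<\kappa_J$. For $p\in P$, admissibility shows that $Y\cap\dom d_p$ is negligible. If $p$ lies in block $J$ or higher, then on the rest of $Y$ adjacency to $p$ is given by a member of $\Lambda_J$. There are at most $\kappa_J$ other vertices $p$. So the traces of neighbourhoods on $Y$ generate an algebra with at most $\kappa_J$ classes. But the subsets of $Y$ fall into $2^{\kappa_J}$ classes, as one sees by splitting $Y$ into $\kappa_J$ pieces of size $\kappa_J$. Apply Lemma \ref{l:cut}.
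\end{pf}

\begin{lemma}\label{l:thin}
Let $M$ be an unbounded subset of a regular uncountable cardinal $\lambda$, and let $s_i$, $i\in M$, be finite sets of vertices. In each of the following cases there is a set $M_0\subseteq M$ of the stated kind for which $\bigcup_{i\in M_0}s_i$ is admissible.
\begin{itemize}
\item[(a)] If all $s_i\subseteq P$, one can have $\abs{M_0}=\lambda$.
\item[(b)] If all $s_i\subseteq Q$, $\lambda=\lambda_j$, and $S^\ast\subseteq\Omega_j\setminus S_j$ is stationary, one can have $M_0$ of order type $\kappa_j$ with $\sup M_0\in S^\ast$.
\item[(c)] If all $s_i\subseteq Q$ and $\lambda=\nu^+$, where $\nu<\kappa_j$ for some $j$, one can have $\abs{M_0}=\nu$.
\end{itemize}
\end{lemma}

\begin{pf}
Shrink $M$ so that the sets of blocks met by the $s_i$ form a $\Delta$-system. A block outside its root meets at most one $s_i$. For the finitely many blocks $l$ in the root with $\lambda_l<\lambda$, make the set of heights of $s_i\cap X_l$ independent of $i$. A block with $\lambda_l>\lambda$ imposes no condition: in (a) we select fewer than $\lambda_l$ vertices, and in (b), (c) fewer than $\kappa_l$.

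There remains at most one block $l$, with $\lambda_l=\lambda$. In case (c) its existence forces (\ref{eq:many}) and $\nu=\kappa_l$, so that (c) follows from (b). Shrink $M$ so that the sets of heights of $s_i\cap X_l$ form a $\Delta$-system, with disjoint, possibly empty, petals $u_i$. Choose a continuous increasing sequence $(\gamma_\xi)_{\xi<\lambda}$ in $\lambda$ and indices $i_\xi\in M$ with
\[\{i_\xi\}\cup u_{i_\xi}\subseteq(\gamma_\xi,\gamma_{\xi+1}).\]
For (a) take all the $i_\xi$: their petals miss a club. For (b) take a non-zero ordinal multiple $\delta\in S^\ast$ of $\kappa_l$ with $\gamma_\delta=\delta$. Every final segment of $\delta$ has order type $\geq\kappa_l$, and $\cof\delta=\cof\kappa_l$. Hence $\delta$ has a cofinal subset $\Xi$ of order type $\kappa_l$. Put $M_0=\{i_\xi\colon\xi\in\Xi\}$. The union of the corresponding petals can accumulate only at $\delta$, which is not in $S_l$.
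\end{pf}

\section{Absence of links between the graphs $X(S)$}

\begin{theorem}\label{th:nolink}
If $S'_J\setminus S_J$ is stationary for some $J$, there is no link from $X=X(S)$ to $X'=X(S')$ over an infinite subset of $P_0$.
\end{theorem}

Suppose $k$ is such a link. The plan is to show that $k$ cuts out all subsets of larger and larger sets, until it contradicts Lemma \ref{l:poor}.

Let $U=P_{\leq J}$, viewed in $X$, and let $V=Q_{\leq J}$, viewed in $X'$. A {\em pattern for $V$} is a $\{0,1\}$-valued function $\pi$ on a finite set of $J$-representatives of $X'$ lying in $P$. Denote by $V[\pi]$ the set of vertices of $V$ whose adjacency to $\dom\pi$ is given by $\pi$. A set $V_0\subseteq V$ {\em $I$-shatters} $A\subseteq U$ if every subset of $A$ is $I$-cut out by some $k(-,y)$, $y\in V_0$.

An {\em $I$-fan in $U$} is a family of vertices $x_i\in U$, each with two patterns $\sigma_i^+,\sigma_i^-$ for $V$ on a common domain $s_i$, such that
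\begin{itemize}
\item at a vertex lying in two of the $s_i$, all the patterns defined there agree;
\item $k(x_i,y)>I$ for all but finitely many $y\in V[\sigma_i^+]$, and $k(x_i,y)<I$ for all but finitely many $y\in V[\sigma_i^-]$.
\end{itemize}
The {\em length} of a fan is the number of its indices. A fan is {\em admissible} if $\bigcup_i s_i$ is admissible, and it is {\em over} $\pi$ if all its patterns extend $\pi$. If, in addition, the {\em petals} $s_i\setminus\dom\pi$ are pairwise disjoint, it has {\em root} $\pi$.

These definitions and the next two lemmas also apply with $U$ and $V$ interchanged. Patterns for $U$ are defined on $J$-representatives of $X$ lying in $Q$, and their admissibility refers to $S$.

\begin{lemma}\label{l:fan}
Let $I'\Subset I$, $A\subseteq V[\pi]$, and let $\lambda$ be regular and uncountable. Suppose $x_i\in U$, $i<\lambda$, and the functions $k(x_i,-)$ $I$-cut out of $A$ sets $A_i$ which are distinct modulo finite sets. Then $\lambda$ of the $x_i$ form an $I'$-fan with a root extending $\pi$.
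\end{lemma}

\begin{pf}
Take $\eta>0$ so that the $\eta$-neighbourhood of $I'$ lies in $I$. Choose an $\eta$-support of $k(x_i,-)$, replace its vertices in $P$ with $J$-representatives having the same neighbours in $V$, and add $\dom\pi$. Let $s_i\subseteq P$ be the resulting set of representatives. We may assume that the $s_i$ form a $\Delta$-system with root $r\supseteq\dom\pi$.

Adjacency to $r$ divides $A$ into finitely many classes. All but finitely many $A_i$ split some class into two infinite parts, so $\lambda$ of them split the same class. For each of these $i$, pick points of this class in $A_i$ and in $A\setminus A_i$, both outside the support. Let $\sigma_i^+$ and $\sigma_i^-$ record their adjacency to $s_i$.
\end{pf}

Notice that if $A$ is infinite and shattered, such $x_i$ exist whenever $\lambda\leq2^{\abs A}$.

\begin{lemma}\label{l:shatter}
The vertices of an admissible $I$-fan in $U$ over $\pi$ of length $\leq\kappa_J$ are distinct and form a set $I$-shattered by $V[\pi]$.
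\end{lemma}

\begin{pf}
For any choice of signs, the union of the patterns $\sigma_i^{\pm}$ is a function on an admissible set. By Lemma \ref{l:real}, with constant functions as values of $\psi$, it is realized by $\lambda_J$ vertices of $V$. At most $\kappa_J$ vertices are exceptional for some member of the fan.
\end{pf}

\begin{lemma}\label{l:grow}
Let $\aleph_0\leq\nu\leq\kappa_J$ and $I'\Subset I$. If $V[\pi]$ $I$-shatters an infinite subset of $U$, then there is an admissible $I'$-fan in $U$ over $\pi$ of length $\nu$. Unless $\nu$ is an uncountable strong limit cardinal, the fan can be chosen with a root extending $\pi$.
\end{lemma}

\begin{pf}
We use induction on $\nu$, for all $\pi,I,I'$ at once.

{\em Case 1: $\nu$ is not an uncountable strong limit.} There are an infinite cardinal $\tau$ and a regular uncountable $\lambda$ with $\nu\leq\lambda\leq2^\tau$, where $\tau<\nu$ or $\tau=\nu=\aleph_0$. (For singular $\nu$ take $\tau\geq\cof\nu$ with $2^\tau\geq\nu$. Then $2^\tau\geq\nu^+$ by K\"onig's theorem.) In the following steps we shrink the interval finitely many times, staying between $I$ and $I'$.

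By the assumption, or by the induction hypothesis and Lemma \ref{l:shatter}, $V[\pi]$ shatters a subset of $U$ of size $\tau$. Lemma \ref{l:fan}, with sides interchanged, gives a fan with vertices in $V[\pi]$, of length $\tau^+$ if $\tau<\kappa_J$ and of length $\lambda_J$ if $\tau=\kappa_J$. By Lemma \ref{l:thin}(c) or (b), it has an admissible subfan of length $\tau$. Hence $U$ shatters a subset of $V[\pi]$ of size $\tau$. Now Lemmas \ref{l:fan} and \ref{l:thin}(a) give an admissible fan in $U$ of length $\lambda$ with a root extending $\pi$. Keep $\nu$ of its members.

{\em Case 2: $\nu$ is an uncountable strong limit.} Choose successor cardinals $\nu_\alpha<\nu$, $\alpha<\cof\nu$, cofinal in $\nu$, with
\[\nu_\alpha>2^{\theta_\alpha},\quad\mbox{where }\theta_\alpha=\aleph_0+\sum_{\beta<\alpha}\nu_\beta,\]
and with $\nu_0>\cof\nu$ if $\nu$ is singular. By induction there are admissible $I'$-fans $F_\alpha$ of length $\nu_\alpha$ with roots $\pi_\alpha\supseteq\pi$.

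We first arrange that the roots are compatible and that the union of their domains is admissible. If $\cof\nu=\omega$, take intervals $I\Supset I_0\Supset I_1\Supset\cdots$ containing $I'$, and choose the $F_n$ successively as $I_n$-fans with $\pi_{n+1}\supseteq\pi_n$. This is possible because $V[\pi_n]$ $I_n$-shatters an infinite set, by Lemma \ref{l:shatter}; and countable subsets of $P$ are admissible. If $\cof\nu>\omega$, pass to a cofinal subsequence along which the sets $\dom\pi_\alpha$ form a $\Delta$-system, the $\pi_\alpha$ agree on its root, and the union is admissible (Lemma \ref{l:thin}(a)). If $\nu$ is regular, we may also assume that $\dom\pi_\alpha$ misses the petals of all earlier fans, since these contain fewer than $\nu$ vertices.

Next discard every member of $F_\alpha$ whose petal meets
\begin{itemize}
\item the domain of a pattern of an earlier fan, or
\item a block $j$ with $\kappa_j\leq\theta_\alpha$, or
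\item when $\nu$ is singular, the domain of any $\pi_\beta$.
\end{itemize}
Fewer than $\nu_\alpha$ members are lost. Now all petals are disjoint from one another and from the domains of all roots. So the union of the $F_\alpha$ is an $I'$-fan over $\pi$ of length $\nu$.

To check admissibility, fix a block $j$. The fans with $\nu_\alpha\leq\kappa_j$ contribute at most $\kappa_j$ vertices, whose heights are therefore bounded in $\lambda_j$. Among the other fans only the first can have petals meeting block $j$, because $\theta_\alpha>\kappa_j$ for the later ones. That fan is admissible, and so is the union of the domains of the roots.
\end{pf}

\begin{pf*}{Proof of Theorem \ref{th:nolink}.}
By Lemma \ref{l:real}, the neighbourhoods in $X'$ of vertices of $V$ trace out all subsets of any countable subset of $P_0$. Since $k$ is a link, $V$ shatters an infinite subset of $U$. Lemma \ref{l:grow} gives an admissible fan $(x_\alpha,\sigma_\alpha^{\pm})_{\alpha<\kappa_J}$ in $U$, with domains $s_\alpha$.

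For $t\in\bigcup_\alpha s_\alpha$ there is $\psi(t)\in\Lambda_J$ such that, whenever $t\in s_\alpha$,
\[\psi(t)(i)=\begin{cases}\sigma_\alpha^+(t)&\mbox{if }\alpha\in B^J_i,\\ \sigma_\alpha^-(t)&\mbox{otherwise.}\end{cases}\]
Indeed, if all patterns agree at $t$, a constant will do. If not, then $\alpha$ is unique, and we take $\chi_\alpha$ or $1-\chi_\alpha$. Apply Lemma \ref{l:real} in $X'$ to get a cell $(y_i)_{i<\lambda_J}$ in $Q_J$. For $\lambda_J$ values of $i$, the function $k(-,y_i)$ cuts $\{x_\alpha\colon\alpha\in B^J_i\}$ out of $\{x_\alpha\colon\alpha<\kappa_J\}$.

By Lemma \ref{l:fan}, $\lambda_J$ of the vertices $y_i$ form a fan in $V$. Apply Lemma \ref{l:thin}(b) in $X$, with $S^\ast=S'_J\setminus S_J$. It gives an admissible subfan whose index set $M_0$ has order type $\kappa_J$ and supremum in $S'_J$. By Lemma \ref{l:shatter}, every subset of $Y=\{y_i\colon i\in M_0\}$ is cut out by some $k(x,-)$. These functions are definable in $X'$, which contradicts Lemma \ref{l:poor}.
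\end{pf*}

\section{Non-existence of universal groups}

\begin{lemma}\label{l:dense}
Suppose $2^\kappa\leq\fm$ for an infinite cardinal $\kappa$, and there is a family of at most $\fm$ infinite subsets of $\fm$ such that every subset of $\fm$ of size $2^\kappa$ contains one of them. Then there is no universal group of weight $\fm$.
\end{lemma}

\begin{pf}
Let $\mu$ be the least cardinal with $2^\mu>\fm$, so that $\kappa<\mu\leq\fm$. If $\mu$ is not a strong limit, use a single block, with $\kappa\leq\kappa_0<\mu\leq\lambda_0\leq2^{\kappa_0}$ and $\lambda_0$ regular. Such cardinals exist as in Case 1 of Lemma \ref{l:grow}. If $\mu$ is a strong limit, choose $(\kappa_j)_{j<\cof\mu}$ cofinal in $\mu$, with $\kappa_0=\kappa$, satisfying (\ref{eq:many}). In both cases the graphs $X(S)$ have at most $\fm$ vertices, while $\prod_j2^{\lambda_j}\geq2^\mu>\fm$.

By Solovay's theorem, each $\Omega_j$ splits into $\lambda_j$ stationary pieces. Let $S_j$ range over the unions of pieces which include the first piece and omit the second. This gives more than $\fm$ sequences $S$. Any two of them, in a suitable order, satisfy the assumption of Theorem \ref{th:nolink}.

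If a universal group exists, then $\fm^+$ of these graphs have labels $(\rho,I,f)$ with the same $\rho$ and $I$. Fix $E\subseteq P_0$ of size $2^\kappa$. Each $f\vert_E$ is a subset of size $2^\kappa$ of $E\times D$, and $\abs{E\times D}\leq\fm$. By hypothesis, two of these functions agree on an infinite set. Lemma \ref{l:link} gives links in both directions over this set, contradicting Theorem \ref{th:nolink}.
\end{pf}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $\fm$ be an uncountable cardinal. There is no universal topological group of weight $\fm$ in any of the following cases:
\begin{itemize}
\item[(a)] $\fm^{\aleph_0}=\fm$;
\item[(b)] $\fm\geq\beth_\omega$;
\item[(c)] $\fm\geq\aleph_2$ is regular;
\item[(d)] $\fm$ is singular and $\fm<\aleph_{\fm}$;
\item[(e)] $\fm=\aleph_1$ and $2^{\aleph_0}<2^{\aleph_1}$.
\end{itemize}
\end{theorem}

\begin{pf}
(a) Apply Lemma \ref{l:dense} with $\kappa=\aleph_0$ and the family of all countably infinite sets.

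(b) By Shelah's revised GCH theorem (\cite{rgch}, \S0, statement $(\ast)_6$), for $\fm\geq\beth_\omega$ there are $n<\omega$ and a family of $\fm$ subsets of $\fm$ such that every subset of size $<\beth_\omega$ is a union of fewer than $\beth_n$ members. Apply Lemma \ref{l:dense} with $\kappa=\beth_n$ and the infinite members of this family.

(c) Theorem \ref{th:club}, with $\lambda=\fm$ and $\mathcal P=\{\fm\}$, applies as soon as $\nu^+<\fm<2^\nu$ for some regular $\nu$. This covers $\fm<\fc$. In view of (a), assume $\fc\leq\fm<\fm^{\aleph_0}$, and let $\theta\leq\fm$ be least with $\theta^{\aleph_0}>\fm$. Then $\theta>\fc$ and $\fn^{\aleph_0}<\theta$ for all $\fn<\theta$, whence $\cof\theta=\omega$. If $\fm>\theta^{++}$, take $\nu=\theta^+$.

It remains to treat $\fm\in\{\theta,\theta^+,\theta^{++}\}$. There are $\theta$ bounded countably infinite subsets of $\theta$, and every uncountable subset of $\theta$ contains one. A subset of $\theta^+$ of size $\aleph_1$ is bounded. So, by copying this family to every ordinal of cardinality $\theta$, we get a family of size $\theta^+$ with the same property for $\theta^+$. A second such step handles $\theta^{++}$. Now use Lemma \ref{l:dense} with $\kappa=\aleph_0$.

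(d) By (b) we may assume that $\fm$ is not a strong limit. By K\"onig's theorem there is then a regular $\nu<\fm$ with $2^\nu>\fm$. Write $\fm=\aleph_\alpha$, where $\alpha<\fm$, and choose a regular $\lambda<\fm$ exceeding $\nu^+$ and $\abs\alpha$. Every cardinal $\fn\in[\lambda,\fm]$ carries a covering family of size $\leq\fn$ of the kind required in Theorem \ref{th:club}. This is trivial for $\fn=\lambda$. For larger $\fn$ we have $\cof\fn\neq\lambda$, so a subset of size $\lambda$ is a union of fewer than $\lambda$ bounded sets. By induction, it is enough to take the union of covering families for the ordinals in $[\lambda,\fn)$.

(e) This is contained in Corollary \ref{c:c}.
\end{pf}

Under GCH every uncountable cardinal falls under (a) or (b). Together with Uspenskij's theorem \cite{usp1}, this gives:

\begin{corollary}
Assume GCH. A universal topological group of infinite weight $\fm$ exists if and only if $\fm=\aleph_0$.
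\end{corollary}

A positive answer at any cardinal above $\aleph_1$ would require large cardinals.

\begin{corollary}
If $0^\sharp$ does not exist, then there is no universal topological group of any weight $\fm\geq\aleph_2$.
\end{corollary}

\begin{pf}
Only singular $\fm<\beth_\omega$ need attention. Choose $\nu$ as in (d), and a regular $\lambda<\fm$ exceeding $\nu^+$ and $\cof\fm$. Let $\mathcal P$ consist of the constructible bounded subsets of $\fm$ of size $\leq\lambda$. Since GCH holds in the constructible universe, $\abs{\mathcal P}\leq\fm$. By Jensen's covering theorem (\cite{jech}, Chapter 18), every uncountable set of ordinals lies in a constructible set of the same size. Hence each subset of $\fm$ of size $\lambda$ is covered by $\cof\fm$ members of $\mathcal P$, and Theorem \ref{th:club} applies.
\end{pf}

\section{Concluding remarks}

The most interesting case left open is the smallest. Is it consistent that there is a universal topological group of weight $\aleph_1$? By Theorem \ref{th:main}(e), this requires $2^{\aleph_0}=2^{\aleph_1}$. It also requires the failure of club guessing on $\omega_1$, because the proof of Theorem \ref{th:club} works for $\nu=\aleph_0$ and $\lambda=\fm=\aleph_1$ whenever the conclusion of Theorem \ref{th:guess} holds for this pair. We also do not know whether singular cardinals $\fm=\aleph_{\fm}<\beth_\omega$ can always be excluded in ZFC.

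Our proofs use only groups of the form $L\rtimes\Gamma$, where $L$ is a normed space and $\Gamma$ is a permutation group. Neither factor is an obstacle on its own. The symmetric group of a set of size $\fm$ contains all the groups $\Gamma$, and under GCH Shkarin \cite{shkarin} constructed universal abelian topological groups of every uncountable weight. It would be interesting to know which other natural classes of groups have universal members of uncountable weight.

Finally, Theorem \ref{th:small} leaves open the description, asked for in \cite{MP}, of those subgroups of $\Iso(\Urm)$ whose density is exactly $\fm$.

\end{document}
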